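\documentclass[twocolumn,aps,amsmath,amssymb,prl]{revtex4}

\newcommand{\BE}{\begin{equation}}
\newcommand{\EE}{\end{equation}}
\newcommand{\Arg}{\mathop{\rm Arg}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}

\begin{document}

\title{Channel or lens in a partial band gap?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

By an exact analysis of the first band, we bound the imaging by flat slabs of square-symmetric photonic crystals at frequencies in the partial gap. For either polarization and any contrast, two points of the ordinary band diagram confine the equifrequency contour between two explicit curves and bracket the image distance. The bracket is optimal wherever a real image is possible. It follows that a slab with all-angle negative refraction always focuses at a shorter distance than a Veselago lens. Guided propagation is never free of fourth-order diffraction, and it is always accompanied by negative refraction of the oblique rays.

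\end{abstract}

\maketitle

The flat lens conceived by Veselago \cite{Ves} has been pursued intensively since Pendry argued that it could beat the diffraction limit \cite{Pendry}. Photonic crystals offer a way to build one from ordinary dielectrics. Luo {\it et al.} predicted all-angle negative refraction (AANR) in the first band of a square lattice \cite{Luo}, and microwave experiments soon followed \cite{Cub,Parimi}.

The meaning of the resulting images has been disputed. From simulations of one array of rods, Kuo and Ye attributed them to a tunnel along $\Gamma M$, which forms when a partial gap blocks $\Gamma X$ \cite{KY}. Related conclusions were reached in Refs.~\cite{Li,Chien}, and the channel picture grew into the theory of canalization \cite{Belov}. It is now understood that both self-collimation \cite{Kosaka} and focusing are governed by the shape of the equifrequency contour. Its curvature sets the image distance \cite{Lu}, and its fourth-order term sets the spreading of a collimated beam \cite{Stal}. These quantities, however, have been computed crystal by crystal or in approximate models. The rigorous results known to us concern the monotonicity of the first band \cite{HHO} and the transverse wave number at an interface \cite{LS}. They do not say how curved or how flat the contour can be.

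In the present Letter, we answer this question throughout the partial gap, for all crystals with the symmetry of the square. The treatment is analytic, and no simulation is involved.

The crystals are lossless and two dimensional. The field obeys
\BE
-\nabla\cdot(A\nabla\psi)=k^2B\psi,\qquad k=\omega/c,
\label{wave}
\EE
with $(A,B)=(1,\epsilon)$ for E-polarization and $(1/\epsilon,1)$ for H-polarization. We make three assumptions. (1) The permittivity $\epsilon(x,y)$ lies between two positive constants and is periodic on a square lattice of constant $a$. (2) It is invariant under $x\to-x$, $y\to-y$ and $x\leftrightarrow y$. (3) The frequency lies between the first-band frequencies at $X$ and $M$, $\omega_X<\omega<\omega_M$. The crystal of Ref.~\cite{KY} is a special case.

Take a slab of thickness $L$ in air, with faces normal to $\Gamma M$. Let $p=(K_x+K_y)/\sqrt2$ and $q=(K_x-K_y)/\sqrt2$ be the normal and transverse components of the Bloch vector. For a source and an image at distances $u$ and $v$ from the faces, the propagation phase is $(u+v)\sqrt{k^2-q^2}+Lp(q)$. Its $q^2$ term vanishes when \cite{Lu}
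\BE
u+v=\sigma L,\qquad \sigma=k\,p''(0).
\label{lens}
\EE
A Veselago lens has $\sigma=1$, a channel has $\sigma=0$, and a real image needs $\sigma>0$.

We describe the contour in the variables
\BE
z=\cos^2(K_xa/2),\qquad w=\cos^2(K_ya/2).
\EE
It crosses $\Gamma M$ at a point $z=w=z_0$, and $XM$ at a point $(z_1,0)$. Both numbers can be read from a standard band diagram. Put
\BE
\mu=\frac{z_0}{z_1},\qquad z_0=\sin^2\frac\delta2,\qquad
t=\tan\frac\delta2,\qquad s=\frac{ka}{\sqrt2}.
\EE
Our main result is that $\mu\le1/2$ and
\BE
\frac{3\mu-1}{1-\mu}-t^2\;\le\;\frac{2t}{s}\,\sigma\;\le\;(4\mu-1)_+^2-t^2,
\label{main}
\EE
where $x_+=\max(x,0)$.

Equation (\ref{main}) follows from a statement about the whole contour. Write $S=z+w$ and $D=z-w$, and define
\BE
I=\frac{S-2z_0}{D^2},\qquad J=\frac1{z_0-z}+\frac1{z_0-w}.
\label{IJ}
\EE
{\it The contour is the graph of a decreasing analytic function $w=f(z)$, $0<z<z_1$, which is its own inverse. On $z_0<z<z_1$, the functions $S$ and $J$ are nondecreasing and $I$ is nonincreasing.} In particular, the contour lies between the parabola $I={\rm const}$ and the hyperbola $J={\rm const}$ that pass through its two crossings. To prove this, we use the mirrors to turn the Bloch problem into a network with one-way bonds. A theorem on planar networks then controls the contour at complex $z$, where the maximum principle applies.

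First we put Eq.~(\ref{wave}) on a grid of spacing $a/2N$, $N\ge2$, with sites on the mirror lines. We use linear finite elements with lumped masses, on right isosceles triangles arranged with the symmetry of the crystal. The hypotenuses carry no coupling, so we obtain a five-point scheme
\BE
\sum_n g_{mn}(\psi_m-\psi_n)=k^2b_m\psi_m,
\label{grid}
\EE
with positive $g_{mn}$ and $b_m$. By the variational principle, its lowest Bloch eigenvalue converges to that of Eq.~(\ref{wave}) as $N\to\infty$. We take $N$ so large that assumption (3) holds on the grid. Until we pass to the limit, $f$, $z_0$ and $z_1$ refer to the grid.

Let $j$ number the sites along $x$, so that the mirrors are at $j=0$ and $j=N$, and $\psi_{j+2N}=e^{iK_xa}\psi_j$. Define a periodic field by
\BE
\chi_j=\begin{cases}
\psi_j+\psi_{-j}, & 0\le j<N,\\[2pt]
e^{-iK_xa/2}(\psi_j+\psi_{2N-j}), & N\le j<2N.
\end{cases}
\EE
The first expression is even about $j=0$ and equals $\cos(K_xa/2)\chi_N$ at $j=N$. The second is even about $j=N$ and equals $\cos(K_xa/2)\chi_0$ at $j=2N$. Hence $\chi$ obeys Eq.~(\ref{grid}) with two changes in the off-diagonal terms. A mirror site is coupled with doubled strength to its right neighbor, and not at all to its left neighbor. The coupling of that left neighbor to the mirror site acquires the factor $\cos(K_xa/2)$.

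The map $\psi\to\chi$ is invertible for $0<K_xa<\pi$. Indeed, $\chi=0$ makes $\psi$ odd about both mirrors, hence periodic, hence zero. Rescaling $\chi$ on half of the cell merges the two cosines into one factor $z$ at the cell boundary. We then repeat the construction along $y$. The Bloch matrix is thus similar to a matrix $T(z,w)$ whose off-diagonal entries are nonpositive for $z,w\ge0$, and which is irreducible for $z,w>0$. By continuity, the two spectra agree on the zone boundary as well.

The first band $\Lambda(z,w)$ is the lowest eigenvalue of $b^{-1}T$. By Perron--Frobenius theory \cite{HJ}, it is analytic with negative partial derivatives for $z,w>0$. By Kingman's theorem, the spectral radius of a matrix with log-convex entries is log-convex \cite{King}, so $\Lambda$ is concave in $(\ln z,\ln w)$. Assumption (3) reads $\Lambda(1,0)<k^2<\Lambda(0,0)$. A concave nonincreasing function crosses a level below its supremum at most once. Therefore $\Lambda(z,0)=k^2$ at a single point $z_1<1$, and for $0\le z<z_1$ the equation $\Lambda(z,w)=k^2$ has a single solution $w=f(z)$. By symmetry, $f$ is its own inverse, $f(0)=z_1$ and $f'(z_0)=-1$.

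Now consider the real symmetric polynomial
\BE
F(z,w)=\det[T(z,w)-k^2b].
\EE
Wielandt's comparison theorem \cite{HJ} shows that every complex zero with $|z|<z_1$ has $|w|\ge f(|z|)$. Its equality case, applied to a cycle that winds once along $y$, shows that for $0<z<z_1$ the root $f(z)$ is the only one of least modulus.

Conjugate $T-k^2b$ by the diagonal matrix formed from its positive null vector at $(z_0,z_0)$. This is the usual Doob transformation, and it makes the row sums vanish at that point. So $F$ is the determinant of the Laplacian of a directed grid on the torus, with nonnegative weights and with Bloch factors $z/z_0$ and $w/z_0$. Three known theorems now apply. Such a determinant is the characteristic polynomial of a bipartite dimer model on the torus with nonnegative weights \cite{Sun}. The zero set of such a polynomial is a Harnack curve \cite{KOS}. A Harnack curve whose Newton polygon has positive area meets each torus $|z|=\rho$, $|w|=\rho'$, with $\rho,\rho'>0$, in at most two points \cite{MR}. Our polygon has positive area because $F(0,0)\ne0$ while $F(z_1,0)=F(0,z_1)=0$.

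Since zeros come in conjugate pairs, {\it each torus carries at most one zero of $F$ with $\im z>0$.} Writing $z=\rho e^{i\theta}$, $0<\theta<\pi$, we draw four conclusions.

(a) {\it The function $f$ extends holomorphically and without zeros to the upper half plane, and $|f|$ increases with $\theta$.} The least modulus of a root of $F(z,\cdot)$ is continuous, and equals $0$ or $\infty$ at finitely many $z$ at most. On a semicircle it takes each other value at most once. It is therefore strictly monotonic there, finite and nonzero. The root attaining it is unique, hence continuous and holomorphic, and it continues $f$. The modulus increases with $\theta$ for $\rho<z_1$, since $|f(z)|\ge f(\rho)$. By continuity the direction is the same for all $\rho$.

Being algebraic, $f$ has a limit, possibly infinite, at every boundary point. It continues across the real axis except at finitely many points. Let $\varphi=-\arg f$, with $\varphi=0$ on $(0,z_1)$.

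(b) {\it The phase $\varphi$ is nonnegative and nondecreasing along rays.} The Cauchy--Riemann equations give $\rho\,\partial_\rho\varphi=\partial_\theta\ln|f|\ge0$, and $\varphi\to0$ as $z\to0$.

(c) {\it On the positive axis $f$ is real, and $\varphi\ge\pi$ beyond $z_1$.} Continue $f$ across an interval of this axis. Then $\overline{f(\bar z)}$ is also a root, so $|f(z)|\le|f(\bar z)|$ just above the interval. With (a), this forces $\partial_\theta\ln|f|=0$ on the interval, so $\varphi$ is constant there. The roots $f(z)$ and $\overline{f(\bar z)}$ then have equal moduli off the axis and must coincide, so $f$ is real. At the zero $z_1$ the phase jumps upward by a multiple of $\pi$, and by (b) it never decreases.

(d) {\it If $|f(z)|=|z|$, then $f(z)=\bar z$.} The zeros $(z,f)$, $(\bar z,\bar f)$ and $(f,z)$ lie on one torus, so $f=\bar z$ or $f=z$. The second case occurs at finitely many points at most. A level set of the harmonic function $\ln|f/z|$ has no isolated points, so continuity excludes it.

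Next we apply the maximum principle. We use it for bounded harmonic functions, which allows finitely many exceptional boundary points, infinity included \cite{Rans}. If $S$ is constant, then $I=J=0$ and there is nothing to prove, so suppose that it is not. Let $(z_0,R)$ be the largest interval starting at $z_0$ on which $|f(\rho)|<\rho$. It contains $(z_0,z_1]$. Set
\[
\Omega=\{z:\ \im z>0,\ z_0<|z|<R,\ |f(z)|<|z|\}.
\]
By (a) and (d), $\Omega$ is connected, and its boundary consists of the interval $[z_0,R]$, of arcs on which $f=\bar z$, and possibly of parts of the negative axis. With $\zeta=f/z$ in the unit disk, the functions
\[
\arg S=\theta+\Arg(1+\zeta),\quad \arg D=\theta+\Arg(1-\zeta)
\]
are bounded and harmonic in $\Omega$.

On the three kinds of boundary, $\arg S$ is respectively $0$, either $0$ or $\pi$, and at least $\pi/2$. Hence $0<\arg S<3\pi/2$ in $\Omega$. Thus $\im S>0$ just above $(z_0,R)$, so $S$ increases along that interval and exceeds $2z_0$. Moreover $S$ omits the positive axis in $\Omega$, so $\alpha=\arg(S-2z_0)$ is harmonic there, with values in $(0,2\pi)$.

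Consider $-\arg I=2\arg D-\alpha$. On $(z_0,R)$ it vanishes. Where $f=\bar z$, we have $\arg D=\pi/2$ and $\alpha=0$ or $\pi$, so it is nonnegative. On the negative axis,
\begin{align}
-\arg I&=\pi+2\Arg(1-\zeta)-\Arg(1+\zeta+2z_0/\rho)\nonumber\\
&\ge\pi-2|\Arg(1-\zeta)|-|\Arg(1+\zeta)|.
\end{align}
This too is nonnegative, because $|\Arg(1-\zeta)|+|\Arg(1+\zeta)|\le\pi/2$ in the unit disk. Therefore $\arg I\le0$ in $\Omega$. Differentiating normally to the interval $(z_0,z_1)$ gives $I'\le0$.

To treat $J$, we note that $\varphi\ge\theta$ in $\Omega$. Indeed, a ray followed inward from a point of $\Omega$ reaches a point where $|f|=|z|$. There $\varphi\equiv\theta$ modulo $2\pi$ by (d), and the claim follows from (b). Let $\Omega'$ be the part of $\Omega$ where $\varphi<\pi$. At each regular boundary point of $\Omega'$, either $f$ is real or $f=\bar z$; on the negative axis this holds because $\theta=\pi$ forces $\varphi=\pi$. In both cases
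\BE
\im J=\frac{\im z}{|z-z_0|^2}+\frac{\im f}{|f-z_0|^2}\ge0 .
\EE
Also, $J$ is bounded in $\Omega'$. For $f\to z_0$ requires $\varphi\to0$ and so $\theta\to0$. By (b) and (c) this requires $z\to z_0$, where the two poles in Eq.~(\ref{IJ}) cancel. Thus $\im J\ge0$ in $\Omega'$, and $J'\ge0$ on $(z_0,z_1)$.

It remains to let $N\to\infty$. The limiting band is continuous, nonincreasing and concave in $(\ln z,\ln w)$. So the same crossing argument defines $z_1$ and $f$ for Eq.~(\ref{wave}), and the grid quantities converge to them. On each grid, $-zf'/f$ is positive on $(0,z_1)$ and equals $1$ at $z_0$. By (a), its imaginary part is nonnegative in the upper half plane. Reflected across $(0,z_1)$, these functions omit the negative real values, so they form a normal family. The limit $f$ is therefore analytic and strictly decreasing, and the derivatives converge. By symmetry the contour has no segment at $z=z_1$, so it is exactly the graph of $f$. The three monotonicity properties pass to the limit, and the proof is complete.

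We can now derive Eq.~(\ref{main}). The growth of $S$ gives $z_1\ge2z_0$. At the diagonal, $I=f''/8$ and $J=f''/2$. Comparing with the values at $(z_1,0)$, we find for $\kappa=z_0f''(z_0)$ that
\BE
8\mu(1-2\mu)\le\kappa\le\frac{2(1-2\mu)}{1-\mu}.
\label{kappa}
\EE
If $\mu<1/4$, we compare instead with the point where $D=4z_0$. There $S\ge D$, so $I\ge1/(8z_0)$ and $\kappa\ge1$.

To return to wave vectors, put $C=-\cos(pa/\sqrt2)$ and $Q=\cos(qa/\sqrt2)$. Then
\BE
S=1-CQ,\qquad D^2=(1-C^2)(1-Q^2),
\label{CQ}
\EE
and $C=C_0=\cos\delta$ at $q=0$. Since $S$ is even in $D$, we may write $I=I_0+I_1D^2+\cdots$, with $I_0=\kappa/8z_0$. Inserting Eq.~(\ref{CQ}) into $S-2z_0=ID^2$ gives
\BE
C-C_0=(\cos\delta-2I_0\sin^2\delta)(1-Q)+O(q^4).
\label{first}
\EE
Hence $\sigma=s(1-\kappa-t^2)/2t$, and the bounds on $\kappa$ become Eq.~(\ref{main}).

The bracket is narrow. A real image requires $4\mu-1>t$, and for $\mu\ge1/4$ the two bounds on $\sigma$ differ by
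\BE
\frac{s\,(1-2\mu)^3}{t\,(1-\mu)}.
\label{width}
\EE
The band diagram along the symmetry lines thus nearly fixes the lens, although it contains no transverse derivative.

The partial gap itself limits the focusing. Let $\gamma=1-z_1$, which vanishes at the gap edge $\omega_X$. At fixed $z_1$, both $t$ and $(4\mu-1)/t$ increase with $z_0$ when $\mu>1/4$. So the upper bound on $\sigma$, where positive, is largest at $\mu=1/2$, and
\BE
\sigma\le\frac{s\,\gamma}{\sqrt{1-\gamma^2}}.
\EE
Near the gap edge, a real image must therefore stay close to the slab. This is a quantitative form of the proposal of Ref.~\cite{KY}.

A second limit holds under AANR, which requires a convex contour wide enough to accept every $|q|\le k$ \cite{Luo}. By symmetry, the half width of a convex contour is the distance $\sqrt2\,\delta/a$ from $M$ to the diagonal crossing. Thus $\delta\ge s$, and $\kappa\ge0$ gives
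\BE
\sigma\le s\cot\delta\le s\cot s<1 .
\label{AANR}
\EE
No such slab is a Veselago lens, even for paraxial rays.

As an illustration, the frequency $\omega a/2\pi c=0.192$ of Ref.~\cite{KY} has $s=0.853$. Any crystal showing AANR at this frequency has $\sigma<0.75$. It also has $4\mu-1\ge t\ge\tan(s/2)$, so the width (\ref{width}) is below $0.06$. The sample values $z_0=0.3$ and $z_1=0.7$, which are not computed for any particular crystal, give $0.046<\sigma<0.054$.

We next ask how good the channel can be. From Eq.~(\ref{IJ}), $J=4I/(1-I^2D^2)$. The monotonicity of $I$ and $J$ therefore gives $I_1=-\nu I_0^3$ with $0\le\nu\le1$. At $\sigma=0$, Eq.~(\ref{first}) gives $I_0=\cos\delta/(2\sin^2\delta)$. The next order of the same expansion is
\[
C-C_0=\left(\tfrac12\cos\delta-4I_1\sin^4\delta\right)(1-Q)^2+O(q^6),
\]
or
\BE
p(q)-p(0)=\frac{\cot\delta}{16\sqrt2}\,(1+\nu\cot^2\delta)\,a^3q^4+O(q^6).
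\label{quartic}
\EE
Since $2z_0\le z_1<1$, we have $\delta<\pi/2$, and the coefficient is strictly positive. No design of the unit cell can cancel second- and fourth-order diffraction together along $\Gamma M$ in this frequency range. The crossing $z_0$ alone fixes the residual diffraction to within a factor $\sin^2\delta$.

The sign in Eq.~(\ref{quartic}) is that of negative refraction, and this persists at large angles. {\it If $\sigma\ge0$, every oblique ray that enters the first band is refracted negatively.} The group velocity is normal to the contour and points to the side containing $M$. For $0<K_xa,K_ya<\pi$ we must therefore show that $p$, or equivalently $C$, increases with $|q|$, that is, with $z$ on $(z_0,z_1)$. This is clear from Eq.~(\ref{CQ}) if $S$ is constant. Otherwise $S>2z_0$, and we write Eq.~(\ref{CQ}) as
\[
D^2=\Phi(S,C)=(1-C^2)\left[1-(1-S)^2/C^2\right].
\]
The function $\Phi$ is strictly concave in $S$ and vanishes at $S=1-C$. On the arc $\partial_C\Phi>0$, because $Q>C>0$. By Eq.~(\ref{first}), $\sigma\ge0$ means $1/I_0\ge\partial_S\Phi(2z_0,C_0)$. Since $I\le I_0$,
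\[
D^2\ge(S-2z_0)/I_0>\Phi(S,C_0).
\]
So $C>C_0$ near the diagonal, and $C$ can never return to $C_0$. Concavity then gives
\[
\partial_S\Phi<\frac{D^2}{S-1+C}<\frac1I .
\]
On the other hand, $I'\le0$ gives $(D^2)'\ge S'/I$, and $(D^2)'>0$. Hence $C'\,\partial_C\Phi=(D^2)'-S'\partial_S\Phi>0$, as required. Past the line $XM$ one Cartesian component of the group velocity has changed sign, and the refraction of entering rays is automatically negative.

To see that the bounds cannot be improved, we consider H-polarized waves in air cells separated by thin walls of permittivity $\epsilon$. Let the thicknesses $h$ tend to zero with $\epsilon h/a\to\infty$. The first band then tends, after scaling, to that of a network of the form (\ref{grid}). Here $b$ is the area of a cell, and $g=\ell/\epsilon h$ for a wall of length $\ell$; compare Ref.~\cite{FK}. Fields constant in each cell and linear across each wall give the upper variational estimate. For the lower one, Poincar\'e's inequality forces the field to become constant in each cell, and each wall costs at least $g|\psi_m-\psi_n|^2$ in the limit. The normal family argument above carries the convergence over to the derivatives of $f$.

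For the upper bound in Eq.~(\ref{main}), take equal walls parallel to both axes, with spacings alternating between $da$ and $(1-d)a$. This network separates. With $\lambda$ the scaled eigenvalue, its contour is $z=\Pi(\lambda')$, $w=\Pi(\lambda-\lambda')$, where
\[
\Pi(x)=[1-dx/2]\,[1-(1-d)x/2].
\]
Then $D$ is linear and $S$ is quadratic in $\lambda'-\lambda/2$, so $I$ is constant. At fixed $z_1$, the ratio $\mu$ goes continuously from $1/4$ at $d=1/2$ to $1/2$ as $d\to0$.

For the lower bound, take octagonal cells on the lattice sites, with small squares between them. Let $g$ couple neighboring octagons, and let $g'$ couple an octagon to a square. As the area of the squares vanishes, eliminating them gives
\[
z+w+(g'/g)\,zw=z_1 .
\]
Now $J$ is constant, and the choice of $g'/g$ gives any $\mu<1/2$. Thus both bounds on $\sigma/s$ are approached by dielectric crystals, for every $z_1$ and every $1/4\le\mu\le1/2$. The same two families give $\nu=0$ and $\nu=1$ in Eq.~(\ref{quartic}).

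Two limitations should be stated. The bounds hold for both polarizations, but we have shown them to be optimal only for H-polarization. Also, $\sigma$ describes the propagating waves in the bulk. Surface phases and evanescent waves \cite{Luo2}, which matter for a thin slab with a nearby source, are not constrained by our argument.

In summary, we have bounded the first-band contour of every square-symmetric photonic crystal in its partial gap. Two band crossings bracket the image distance optimally, the gap limits the focusing, and AANR never reaches the Veselago value. The channel and negative refraction are not competing explanations: the channel is always imperfect, and its oblique rays are all refracted negatively.

\end{document}
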